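\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{The integral Kirwan map for flat connections on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact simply connected Lie group, $\beta$ a central element, and
$Y_\beta\subset K^{2g}$, $g\geq2$, the set of solutions of $\prod[X_{2j-1},X_{2j}]=\beta$.
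With rational coefficients, every class in $H^*_K(Y_\beta)$ is tautological: it comes from
the classifying space of the gauge group. For every $K$ and every prime $p$, I determine
whether this holds over $\Zp$ for all $\beta$. For simple $K$, it holds over $\ZZ$ exactly
when $K$ is $SU(n)$ or $G_2$.

I also find the torsion primes of $H^*_K(Y_\beta;\ZZ)$, and I extend Racani\`ere's comparison
between the classes of Bott, Tolman and Weitsman and those of the universal bundle to
arbitrary coefficients and to singular level sets.
\end{abstract}
\maketitle

\section*{Index of notation}

\begin{tabular}{ll}
$\Sigma$, $\Sigma_0$ & Closed Riemann surface of genus $g\geq2$; the same minus a disc\\
$J$, $\Theta$ & Variety of degree one line bundles on $\Sigma$; its theta class\\
$\mathcal P$ & Poincar\'e bundle on $\Sigma\times J$, trivial at a base point $x\in\Sigma$\\
$K$ & Compact, connected, simply connected Lie group\\
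$Z(H)$, $Z_K(A)$ & Centre of $H$; centraliser of $A$ in $K$\\
$\widetilde H$ & Universal cover of the commutator subgroup of $H$\\
$W_H$ & Borel construction of an $H$-space $W$\\
$\Zp$ & Integers localised at the prime $p$\\
$\partial$ & Bockstein homomorphism
\end{tabular}

\section{Introduction}

All Lie groups are compact. A connected group \emph{has $p$-torsion} if its integral
cohomology does.

Let $\Phi:K^{2g}\to K$ be the product of commutators $\prod_j[X_{2j-1},X_{2j}]$. For
$\beta\in Z(K)$, put $Y_\beta=\Phi^{-1}(\beta)$, so that $Y_\beta/K$ is a moduli space of flat
connections. Let
$$\LL_\beta=\{(m,\gamma)\mid m\in K^{2g},\ \gamma\text{ a path in $K$ from $\beta$ to }\Phi(m)\}.$$
The group $K$ acts on $\LL_\beta$ by conjugation, and $Y_\beta$ is the subspace of constant
paths. The Borel construction of $\LL_\beta$ is the classifying space of the gauge group. The
\emph{Kirwan map} is the restriction
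$$\kappa:H^*_K(\LL_\beta)\lra H^*_K(Y_\beta),$$
and the classes in its image are called \emph{tautological}.

Atiyah and Bott \cite{AB} showed that $\kappa$ is onto over $\QQ$, and over $\ZZ$ for unitary
groups. Bott, Tolman and Weitsman \cite{BTW} gave another proof over $\QQ$ and extracted
generators $c_j,b_{j,i},a_j$. Racani\`ere \cite[Theorem 3.2]{R} identified these with the
K\"unneth components of the characteristic classes of the universal bundle, for real
coefficients and $\beta$ a regular value of $\Phi$. Related de Rham constructions are in
\cite{J,M}.

Less is known integrally. Surjectivity holds in $K$-theory \cite{HS}. For a compact
Hamiltonian manifold with locally free action on the zero level, Pomerleano and Teleman
\cite{PT} prove it in cohomology after inverting the orders of the stabilisers. Gritschacher
\cite{Gt} treats $U(n)$ in genus one. These results do not decide the question for a general
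$Y_\beta$, where stabilisers can be as large as $K$.

The answer depends on one number. For simple $K$, define the \emph{defect} $\delta_p(K)$ by the
table below, with $\delta_p(K)=0$ for the primes not listed. In general, add the defects of
the simple factors.
$$\begin{array}{l|c|c}
K&\delta_p=1&\delta_p=2\\\hline
SU(n)&p\mid n&\\
Sp(n)\ (n\geq2),\quad Spin(n)\ (n\geq7)&&2\\
G_2&2,3&\\
F_4&3&2\\
E_6&2&3\\
E_7&3&2\\
E_8&5&2,3
\end{array}$$
Thus $\delta_p(K)=0$ exactly when $p$ is good for the root system and prime to $|Z(K)|$.

\begin{theo}\label{main}
Let $K$ be compact and simply connected, let $g\geq2$, and let $p$ be a prime.
\begin{enumerate}
\item[(a)] If $\delta_p(K)\leq1$, then $\kappa$ is onto over $\Zp$ for every $\beta$. If
$\delta_p(K)\geq2$, it is not onto over $\Zp$ for $\beta=1$.
\item[(b)] If $\delta_p(K)=0$, then for every $\beta$ the map $\kappa$ is onto with coefficients
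in any $\Zp$-module, and $H^*_K(Y_\beta;\ZZ)$ has no $p$-torsion.
\item[(c)] If $\delta_p(K)\geq1$, then $H^*_K(Y_\beta;\ZZ)$ has $p$-torsion for every $\beta$.
For $\beta=1$ and $k$ large, $\kappa$ is not onto over $\ZZ/p^k$.
\end{enumerate}
\end{theo}

\begin{coro}
The ring $H^*_K(Y_\beta;\ZZ)$ is tautological for all $\beta$ if and only if $K$ is a product of
groups $SU(n_i)$ with the $n_i$ pairwise coprime, or $G_2$ times such a product with all $n_i$
prime to $6$.
\end{coro}

Two refinements are not settled here. The negative statement in (a) is not proved for each
$\beta\neq1$ separately. In (c), I do not decide in general whether $k=1$ suffices when $K$ has
$p$-torsion; it does when $K$ has none.

Section~\ref{gen} proves surjectivity. Part (b) and the case of $SU(n)$ follow the method of
\cite{AB} closely. Section~\ref{univ} removes the hypotheses on coefficients and regularity
from Racani\`ere's theorem. Section~\ref{non} proves the negative statements, which are the
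main new part, by localising at centralisers of elementary abelian $p$-groups. Three geometric
lemmas used there are proved in Section~\ref{lemmas}.

\section{Generators for the integral equivariant cohomology}\label{gen}

I shall need subgroups of $K$, so let $H$ be any connected group. Commutators lift
canonically to $\widetilde H$, giving $\Phi:H^{2g}\to\widetilde H$. For
$\zeta\in Z(\widetilde H)$, define $Y=Y(H,\zeta)\subset\LL=\LL(H,\zeta)$ as before, using paths
in $\widetilde H$. The space $\LL$ is connected, and these pairs are natural in $(H,\zeta)$.
An \emph{enlargement} of $H$ is a connected group $\hat H\supset H$ with
$\hat H=H\cdot Z(\hat H)$. It acts on $(\LL,Y)$, and I write $\kappa$ for the restriction map
in $\hat H$-equivariant cohomology too.

Here are the facts from gauge theory that I use. Let $Q$ be the $H/Z(H)$-bundle on $\Sigma$ of
type $\zeta$. Take as gauge group the sections of the associated bundle with fibre $H$, acting
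on pairs made of a connection on $Q$ and a one-form with values in the centre of $\mathfrak h$.
\begin{enumerate}
\item[(A)] Holonomy identifies the quotient by based gauge transformations with $\LL$, up to
equivariant weak equivalence, and the flat connections with $Y$ (compare \cite{AMM,BTW}).
The semistable connections retract equivariantly onto the flat ones \cite{AB,Da,Ra}. So when
$\zeta$ comes from an $H$-bundle, $(\LL_H,Y_H)$ has the homotopy type of the stack of
holomorphic $H_\CC$-bundles of that type with its semistable substack.
\item[(B)] The rational Poincar\'e series of $\LL_{\hat H}$ is the product of those of
$B\hat H$, $H^{2g}$ and $\Omega\widetilde H$ \cite[\S\S2,10]{AB}.
\item[(C)] The unstable connections form strata, finitely many in each codimension, which can
be added one at a time to the semistable stratum. Each has equivariant cohomology
$H^*_{\hat L}(Y(L,\zeta'))$, where $\hat L$ is a proper Levi subgroup of $\hat H$ and
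$L=\hat L\cap H$. Its normal bundle is complex, and $Z(\hat L)$ acts on the fibres through
roots of $\hat H$ which are not roots of $\hat L$ \cite[\S10]{AB}.
\end{enumerate}
The stratification depends only on $Q$. The description in (C) holds for each of our gauge
groups because their identity components act transitively on the smooth Levi reductions of a
given type, $H/L$ being simply connected. By the Thom--Gysin sequences, $\kappa$ is onto if
multiplication by the Euler class of the normal bundle is injective on every unstable stratum.

Let $A\subset H$ be an elementary abelian $p$-group. Call $s\in H^*(BH;\ZZ)$
\emph{$A$-regular} if its restriction to $A$ is a product of first Chern classes of nontrivial
characters. Part (i) of the next lemma is the Atiyah--Bott lemma \cite[\S13]{AB}. Part (ii) is
the argument of Duflot and Broto--Henn \cite{Du,BH}.

\begin{lemm}\label{euler}
Let a central subgroup $A$ of a Lie group $H$ act trivially on $H$-spaces $W\subset W_1$.
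\begin{enumerate}
\item[(i)] Suppose $A$ is a torus and $V\to W$ is an equivariant complex vector bundle with no
$A$-weight divisible by $p$. Then $e(V)$ acts injectively on $H^*_H(W)$ with coefficients in
any $\Zp$-module. Over $\QQ$ it is enough that the weights be nonzero.
\item[(ii)] Suppose $A$ is an elementary abelian $p$-group. Then $A$-regular classes act
injectively on $H^*_H(W;\FF_p)$ and on the cokernel of $H^*_H(W_1;\FF_p)\to H^*_H(W;\FF_p)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Multiplication gives a map $m:BA\times W_H\to W_H$ which is the identity on $W_H$, so $m^*$ is
injective. Let $e$ be the class in question. On each component, $m^*e$ is $e_A\otimes1$ plus
terms of positive degree in $W_H$, where $e_A$ is a product of linear forms, each acting
injectively on $H^*(BA\times W_H)$. For $y\neq0$, the term of $m^*y$ of lowest degree in $W_H$
therefore gives a nonzero term of $m^*(ey)$. By naturality, $m^*$ induces an injection
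$C\to H^*(BA)\otimes C$ on the cokernel $C$, and the same argument applies to it.
\end{proof}

\begin{lemm}\label{free}
If $H$ has no $p$-torsion, then $H^*_{\hat H}(\LL;\Zp)$ is a free module over
$H^*(B\hat H;\Zp)$ and is torsion free.
\end{lemm}
\begin{proof}
By theorems of Borel and Bott, $B\hat H$ and $\Omega\widetilde H$ have no $p$-torsion. The Serre
spectral sequences of $\Omega\widetilde H\to\LL\to H^{2g}$ and $\LL\to\LL_{\hat H}\to B\hat H$
degenerate over $\QQ$ by (B). Taken in this order, they have torsion free $E_2$ terms, so they
degenerate over $\Zp$.
\end{proof}

\begin{prop}\label{good}
Suppose $p$ is good for $\hat H$ and prime to $|\pi_0Z(\hat H)|$. Then $\kappa$ is onto with
coefficients in any $\Zp$-module. If moreover $H$ has no $p$-torsion, then
$H^*_{\hat H}(Y;\Zp)$ is torsion free.
\end{prop}
\begin{proof}
Let $\Delta$ be the set of roots and $X^*$ the character lattice of $\hat H$. Since $p$ is good,
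$\ZZ\Delta/\ZZ\Delta'$ has no $p$-torsion for any $\Delta'\subset\Delta$ \cite[I.4]{SS}. Neither
has $X^*/\ZZ\Delta$, the character group of the centre. Hence $X^*/\ZZ\Delta'$ has none. Apply
this to the roots of a Levi subgroup $\hat L$, with and without one further root $\alpha$. It
follows that the restriction of $\alpha$ to the torus $Z(\hat L)^0$ is not divisible by $p$.
Now (C) and Lemma~\ref{euler}(i) give surjectivity.

If $H$ has no $p$-torsion, Lemma~\ref{free} shows that every tautological mod $p$ class lifts to
$\Zp$. All mod $p$ classes on $Y$ are tautological, so there is no torsion.
\end{proof}

Recall that a simply connected group has $p$-torsion only for bad $p$ \cite{Bo}. So
Proposition~\ref{good} contains Theorem~\ref{main}(b).

\begin{prop}\label{one}
If $\delta_p(K)=1$, then $\kappa$ is onto over $\Zp$ for every $\beta$.
\end{prop}
\begin{proof}
By Theorem~\ref{main}(b) and the K\"unneth formula, factors of defect zero can be discarded. So
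assume $K$ is simple.

For $K=SU(n)$, apply Proposition~\ref{good} to the enlargement $U(n)$: the ring
$H^*_{U(n)}(Y)$ is tautological and torsion free. The class $c_1$ acts injectively on it over
$\QQ$, by Lemma~\ref{euler}(i), hence over $\Zp$. The Gysin sequence then shows that
$H^*_{U(n)}(Y)\to H^*_{SU(n)}(Y)$ is onto.

In the other cases $p$ is prime to $|Z(K)|$. Let $L$ be a proper Levi subgroup. Its commutator
subgroup is simply connected and $\pi_0Z(L)$ is a quotient of $Z(K)$. If $p$ is good for $L$,
Proposition~\ref{good} shows that the strata attached to $L$ have torsion free cohomology. Their
Euler classes act injectively over $\QQ$, hence over $\Zp$.

The prime $p$ is bad for $L$ only when $L$ has type $D_4$ or $D_5$ in $E_6$ ($p=2$), or type
$E_6$ in $E_7$ ($p=3$). In these cases, each simple root missing from $L$ has coefficient $1$
in the highest root. The missing simple roots form a $\Zp$-basis of the characters of $Z(L)^0$.
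In this basis, each root outside $L$ is a nonzero vector with entries $0,\pm1$. So
Lemma~\ref{euler}(i) applies.
\end{proof}

\section{The classes of the universal bundle}\label{univ}

Put $\bar K=K/\langle\beta\rangle$. Let $F\to\Sigma_0\times K^{2g}$ and $D\to S^1\times K$ be the
$K$-equivariant $\bar K$-bundles whose restrictions to $\Sigma_0\times\{m\}$ and
$S^1\times\{k\}$ are flat with holonomies $m$ and $k$. On the boundary circle, $F$ is the
pull-back of $D$ by $\Phi$, and $D$ is trivial over $S^1\times\{\beta\}$. A path from $\beta$ to
$\Phi(m)$ therefore extends $F$ across the missing disc. This gives a bundle $E$ on
$\Sigma\times\LL_\beta$, whose restriction to $\Sigma\times Y_\beta$ is the universal bundle.

Let $\Lambda$ be a commutative ring and $c\in H^*(B\bar K;\Lambda)$. Write $\alpha_i$ for the basis
of $H^1(\Sigma)$ dual to the standard loops, and $\omega$ for the orientation class. Define
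$b\in H^*_K(K)$ and tautological classes $c',b_i',a'\in H^*_K(Y_\beta)$ by
$$c(D)=1\otimes c+dt\otimes b,\qquad
c(E)=1\otimes c'+\sum_i\alpha_i\otimes b'_i+\omega\otimes a'.$$

\begin{theo}\label{comp}
For every $\beta$ and $\Lambda$, the classes $c'$ and $b'_i$ are the restrictions to $Y_\beta$ of
$c$ and $pr_i^*b$. There are equivariant cochains $\bar b$ on $K$ and $\bar a$ on $K^{2g}$ such
that $\bar b$ represents $b$ and vanishes on $\beta$, $d\bar a=\pm\Phi^*\bar b$, and
$\bar a|_{Y_\beta}$ represents $a'$.
\end{theo}
\begin{proof}
For the first assertion, restrict $E$ to the base point and to the standard loops of $\Sigma$.

For the second, work on Borel constructions. Extend $D$ trivially over $D^2\times\{\beta\}$, and
choose a classifying map for it which on this piece does not depend on the point of $D^2$.
Compose with $\Phi$, and extend the result to a classifying map for $F$ over
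$\Sigma_0\times K^{2g}$. Pull back a normalised cocycle representing $c$. Let $\bar b$ and
$\bar a$ be its slant products with fundamental chains of $S^1$ and $\Sigma_0$. Since $S^1$
bounds $\Sigma_0$, we have $d\bar a=\pm\Phi^*\bar b$. The cocycle vanishes on degenerate
simplices. So $\bar b$ vanishes on $\beta$, and the disc contributes nothing to the slant product
with $[\Sigma]$ over $Y_\beta$.
\end{proof}

The pair $(\bar b,\bar a)$ is exactly the datum from which \cite{BTW} builds its classes. Taking
real coefficients and $\beta$ regular gives \cite[Theorem 3.2]{R}.

\begin{rema}
Suppose $\delta_p(K)=0$. Let $c_j$ be polynomial generators of
$H^*(B\bar K;\Zp)=H^*(BK;\Zp)$, with associated classes $b_{j,i}$ and $a_j$. By
Theorem~\ref{main}(b) and the proof of Lemma~\ref{free}, $H^*_K(Y_\beta;\Zp)$ is generated by the
$c_j$, the $b_{j,i}$, and the restrictions of any lifts to $\LL_\beta$ of ring generators of
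$H^*(\Omega K;\Zp)$. Over $\QQ$, the $a_j$ are such lifts. Over $\Zp$ they do not generate
$H^*(\Omega K)$, because of divided powers. This is why the integral question is asked of the
whole tautological ring.
\end{rema}

\section{Classes which are not tautological}\label{non}

From now on, coefficients are in $\Zp$ unless indicated. Call $(H,\zeta)$ \emph{admissible} for
$(K,\beta)$ if $H\subset K$ is connected, $\zeta\in Z(\widetilde H)$ maps to $\beta$, and
$$Z:=Z_K(A)=A_0\times H$$
for some elementary abelian $p$-subgroups $A_0\subset A$ of $K$. Then $Y'=Y(H,\zeta)$ is an open
and closed $Z$-invariant subset of the fixed set $Y_\beta^A$. The inclusion extends to a $Z$-map
from $\LL'=\LL(H,\zeta)$ to $\LL_\beta$. I shall use that the centraliser of a single element of
$K$ is connected \cite{Bo}.

\begin{lemm}\label{loc}
For each $\mu\in H^*_Z(Y')$ there is an $A$-regular class $s\in H^*(BZ;\ZZ)$ such that
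$$s\mu=\sum_i r_i\,\nu_i|_{Y'},\qquad r_i\in H^*(BZ),\quad\nu_i\in H^*_K(Y_\beta).$$
If $\mu$ is torsion, the $\nu_i$ can be chosen torsion.
\end{lemm}
\begin{proof}
This is a form of the Borel--Quillen localisation theorem \cite{Q}. Embed $K$ in a unitary group
$U$ so that $A$ lies in the diagonal torus $T$, and put $U'=Z_U(A)$. Let $S\subset H^*(BT)$ be the
multiplicative set generated by the first Chern classes of the characters which are nontrivial
on $A$.

The space $W=U\times_KY_\beta$ is a finite $T$-complex. The equivariant cohomology of an orbit
not fixed by $A$ is killed by an element of $S$. By induction on cells,
$S^{-1}H^*_T(W)\cong S^{-1}H^*_T(W^A)$. Since $U'/Z$ is a component of $(U/K)^A$, the subspace
$W'=U'\times_ZY'$ is open and closed in $W^A$. The flag bundle formula gives
\begin{align*}
H^*_T(W)&=H^*(BT)\otimes_{H^*(BU)}H^*_K(Y_\beta),\\
H^*_T(W')&=H^*(BT)\otimes_{H^*(BU')}H^*_Z(Y').
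\end{align*}
Extend $\mu$ by zero to $W^A$. For some $s\in S$, the class $s\mu$ is the restriction of a class
on $W$, which can be taken torsion if $\mu$ is. Multiply $s$ by its other translates under the
Weyl group of $U'$. Then $s$ lies in $H^*(BU';\ZZ)$ and is still $A$-regular. Finally, $H^*(BT)$
is free over $H^*(BU)$ and has an $H^*(BU')$-linear retraction onto $H^*(BU')$. Expand in a basis
and apply the retraction.
\end{proof}

Consider two conditions on a pair $(H,\zeta)$:
\begin{enumerate}
\item[(T1)] every class in $H^*_H(Y;\FF_p)$ is tautological;
\item[(T2)] the reduction mod $p$ of every class in $H^*_H(Y;\Zp)$ is tautological.
\end{enumerate}
Surjectivity of $\kappa$ over $\Zp$ implies (T2).

\begin{coro}\label{pass}
If $(K,\beta)$ satisfies {\rm(T2)}, so does every admissible pair. If moreover $A_0\neq1$, the
admissible pair satisfies {\rm(T1)}.
\end{coro}
\begin{proof}
Let $\mu\in H^*_Z(Y')$. By Lemma~\ref{loc}, the reduction of $s\mu$ extends to $\LL'$. By
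Lemma~\ref{euler}(ii), so does the reduction of $\mu$. Now $Y'_Z=BA_0\times Y'_H$, and similarly
for $\LL'$, which gives (T2) for $H$. If $A_0\neq1$, take a nonzero $t\in H^1(BA_0;\FF_p)$ and any
$\phi\in H^*_H(Y';\FF_p)$. The class $\partial t\otimes\phi-t\otimes\partial\phi$ is the reduction of
an integral class, so it is tautological. By the K\"unneth formula, $\phi$ is tautological.
\end{proof}

The next three lemmas are proved in Section~\ref{lemmas}. Write $H_m(p)$ for the quotient of
$SU(p)^m$ by the diagonal copy of its centre $\ZZ/p$. Let $\zeta_0$ be the generator of this
diagonal subgroup which corresponds to bundles of degree one.

\begin{lemm}\label{point}
If $H$ is semisimple, then $H^*_H(Y(H,\zeta);\QQ)$ contains a nonzero class killed by
$H^{>0}(BH;\QQ)$.
\end{lemm}

\begin{lemm}\label{two}
Let $\pi_1,\pi_2,\pi_3:H_3(2)\to SO(3)$ be the projections. Suppose a connected group $H$ has
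homomorphisms $\iota:H_3(2)\to H$ and $\rho_1,\dots,\rho_4:H\to SO(3)$ such that
$$(\rho_1,\rho_2,\rho_3,\rho_4)\circ\iota=(\pi_1,\pi_2,\pi_3,\pi_1),\qquad
\rho_1^*w_2=\rho_2^*w_2,\qquad\rho_3^*w_2=\rho_4^*w_2.$$
Then $(H,\iota(\zeta_0))$ does not satisfy {\rm(T2)} for $p=2$.
\end{lemm}

\begin{lemm}\label{three}
Let $p=3$, $H=H_3(3)$ and $A\subset Z(H)$. There is a class $\mu\in H^*_H(Y(H,\zeta_0))$ such
that $s\mu$ is not tautological for any $A$-regular class $s$.
\end{lemm}

\begin{prop}\label{tors}
Suppose $\delta_p(K)\geq1$. Then $H^*_K(Y_\beta)$ has torsion for every $\beta$. For $\beta=1$,
some torsion class is not the image under $\kappa$ of a torsion class.
\end{prop}
\begin{proof}
Choose $t\in K$ of order $p$ with semisimple centraliser $H$. If $p$ divides $|Z(K)|$, take $t$
central. Otherwise $p$ is bad, and $t$ comes from a simple root with coefficient $p$ in a highest
root. Put $A=\langle t\rangle$ and lift $\beta\in Z(H)$ to $\zeta$. The Euler class $e$ of a
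nonzero complex representation of $H$ without $t$-invariants is $A$-regular.

Represent a multiple of the class of Lemma~\ref{point} by $\tau\in H^*_H(Y')$ not divisible by
$p$. Then $\mu=e\tau$ is torsion. By Lemma~\ref{euler}(ii), $s\mu$ is nonzero mod $p$ for every
$A$-regular $s$. So one of the torsion classes $\nu_i$ in Lemma~\ref{loc} is nonzero.

Now let $\beta=1$. If $K$ has no $p$-torsion, Lemma~\ref{free} finishes the proof. Otherwise, by
\cite{Bo}, $K$ contains three commuting elements $t,t',t''$ of order $p$ which lie in no torus.
Put $A=\langle t\rangle$ and $H=Z_K(t)$, and let $\zeta=[t',t'']\in\widetilde H$. Then
$\zeta\neq1$, since commuting pairs in a simply connected group lie in tori. The pair $(H,\zeta)$
is admissible. The Euler class $e$ of $V=(\mathfrak k/\mathfrak h)\otimes\CC$ is $A$-regular.

I claim that $e$ is rationally nilpotent on $Y'$. Let $S$ be a maximal torus of the stabiliser in
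$H$ of a point $y\in Y'$. If $V^S=0$, the Levi subgroup $L=Z_K(S)$ is contained in $H$, and
$y\in L^{2g}$. The commutator subgroup of $L$ is simply connected, which forces $\zeta=1$. Hence
$V^S\neq0$, and $e$ vanishes rationally on every orbit. The claim follows by induction on cells.

So $\mu=e^n$ is torsion for large $n$. Suppose all torsion classes on $Y_1$ came from torsion
classes. By Lemma~\ref{loc}, some $se^n$ would come from a torsion class on $\LL'_H$. A point of
$Y'$ gives a map $BA\to\LL'_H$. The space $\LL'$ is connected, is fixed by $A$, and has a point
fixed by a maximal torus $T\supset A$. So this map factors through $BT$ up to homotopy, and it
kills torsion. But $se^n$ is nonzero on $BA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The positive statements were proved in Section~\ref{gen}. For (c), write the class given by
Proposition~\ref{tors} as $\partial\phi$ with $\phi\in H^*_K(Y_1;\ZZ/p^k)$. Then $\phi$ is not
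tautological. If $K$ has no $p$-torsion, tautological mod $p$ classes lift to $\Zp$ by
Lemma~\ref{free}, so the presence of torsion already rules out (T1). It remains to show that
$\kappa$ is not onto when $\beta=1$ and $\delta_p(K)\geq2$.

\emph{Products.} Suppose $K=K_1\times K_2$ with both defects positive. By Proposition~\ref{tors},
each factor has a degree in which the torsion subgroup $B_i$ of $H^*_{K_i}(Y)$ strictly contains
the image $B_i'$ of the torsion of $H^*_{K_i}(\LL)$. If $\kappa$ were onto, naturality of the
K\"unneth sequence would make $\Tor(B_1',B_2')\to\Tor(B_1,B_2)$ onto. Say the exponent $p^k$ of
$B_2$ is at least that of $B_1$. Projecting $B_2$ onto a summand $\ZZ/p^k$ gives $B_1'=B_1$, a
contradiction. (The basic example of this odd degree obstruction appears in \cite{PT}.)

Surjectivity for a product implies it for each factor. So assume $K$ is simple with
$\delta_p(K)=2$.

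\emph{$Sp(n)$.} The subgroup $Sp(1)^n$ is the centraliser of $\{\pm1\}^n$. Write it as
$Sp(1)\times Sp(1)^{n-1}$, and let $M_1,M_2$ be the equivariant cohomologies of $Y$ for the two
factors. Both have torsion by Proposition~\ref{tors}. By Lemma~\ref{free}, the tautological mod
$2$ classes are reductions of elements of $M_1\otimes M_2$. But the cohomology of the product has
a further nonzero direct summand $\Tor(M_1,M_2)$. So (T2) fails for $Sp(1)^n$, and for $Sp(n)$ by
Corollary~\ref{pass}.

\emph{$Spin(n)$.} In Clifford notation, the centraliser of the involution $e_1e_2e_3e_4$ in
$Spin(7)$ is $H_3(2)$. Apply Lemma~\ref{two} with $\iota$ the identity. For $n\geq8$, the
centraliser $H$ of $\langle e_1e_2e_3e_4,\,e_5e_6e_7e_8\rangle$ is the preimage of
$SO(4)\times SO(4)\times SO(n-8)$. Let $\rho_1,\rho_2$ be the two projections of the first $SO(4)$
to $SO(3)$, and $\rho_3,\rho_4$ those of the second. Both projections of $SO(4)$ pull $w_2$ back to
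$w_2$. The map
$$(g_1,g_2,g_3)\longmapsto((g_1,g_2),(g_3,g_1))\in Spin(4)\times Spin(4)$$
induces $\iota:H_3(2)\to H$. In both cases, Lemma~\ref{two} and Corollary~\ref{pass} show that (T2)
fails for $Spin(n)$.

\emph{$F_4$.} The subgroup $Spin(9)$ is the centraliser of an involution, so (T2) fails for $F_4$.

\emph{$E_7$ and $E_8$.} Use the subgroups $G_2\times Sp(3)\subset E_7$ and
$G_2\times F_4\subset E_8$. The self-centralising subgroup $A_0=(\ZZ/2)^3$ of $G_2$ has centraliser
$A_0\times Sp(3)$ in $E_7$ and $A_0\times F_4$ in $E_8$. The self-centralising subgroup
$A_0=(\ZZ/3)^3$ of $F_4$ has centraliser $A_0\times G_2$ in $E_8$; see \cite{Gr}. (In each case
$A_0$ has no invariants in the adjoint or the smallest representation of the factor containing
it. So the other factor is the identity component of its centraliser. That factor has no outer
automorphisms, and its centraliser is the first factor times $Z(K)$.) For $p=2$, the groups $Sp(3)$
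and $F_4$ fail (T2). For $p=3$, the group $G_2$ has no $3$-torsion and has positive defect, so it
fails (T1). Corollary~\ref{pass} now applies in all three cases.

\emph{$E_6$.} The subgroup $H_3(3)$ is the centraliser of an element of order $3$, and
$(H_3(3),\zeta_0)$ is admissible. If $\kappa$ were onto, Lemma~\ref{loc} would contradict
Lemma~\ref{three}.
\end{proof}

\section{Proof of Lemmas \ref{point}, \ref{two} and \ref{three}}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{point}]
Coefficients are rational. Choose $X_1,X_2$ generating a dense subgroup of $H$. Every element of
$\widetilde H$ is a commutator and $g\geq2$, so this pair can be completed to a point $y\in Y$. Its
stabiliser is $Z(H)$. Recall that $\Phi$ is a submersion exactly at the points with finite
stabiliser \cite{AMM}.

Choose a section $\varsigma$ of $\Phi$ through $y$, over a small invariant ball $U$ around $\zeta$.
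The map $(h,v)\mapsto h\cdot\varsigma(h^{-1}vh)$ embeds $H/Z(H)\times U$ as a closed, invariant,
co-oriented submanifold of $\Phi^{-1}(U)$. Let $\tau$ be its equivariant dual class. The
submanifold has equivariant cohomology $\QQ$, so $H^{>0}(BH)$ kills $\tau$.

Let $U'\subset U$ be any smaller invariant ball. By Sard's theorem and conjugation invariance, it
contains a regular value $v$ fixed by a maximal torus $T$ of $H$. Then $\Phi^{-1}(v)/T$ is a compact
oriented orbifold, in which $\tau$ is dual to a copy of the flag manifold of $H$. The integral of
$\tau$ times the product of the positive roots is thus a nonzero multiple of $\chi(H/T)$. Hence
$\tau\neq0$ on $\Phi^{-1}(U')$. The real algebraic set $Y$ is an equivariant neighbourhood retract,
so $\tau|_Y\neq0$.
\end{proof}

For the other two lemmas, let $H_m^\sharp\subset U(p)^m$ be the group of $m$-tuples with equal
determinants, so that $H_m(p)=H_m^\sharp/U(1)$. By (A), $\LL(H_m^\sharp,\zeta_0)_{H_m^\sharp}$ is the
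stack of $m$-tuples $(E_1,\dots,E_m)$ of bundles of rank $p$ and degree one whose determinants have
been identified. I also use the following consequence of Grothendieck--Riemann--Roch: if $E$ is a
fixed bundle of rank $r$ on $\Sigma$ and $q:\Sigma\times J\to J$ is the projection, then
\begin{equation}\label{grr}
c\bigl(-Rq_*(E\otimes\mathcal P^{\pm1})\bigr)=\exp(r\Theta).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{two}]
\emph{Step 1: a Thom class modulo $2$.} For $(SO(3),-1)$, the first unstable stratum consists of
the bundles of degree one with a line subbundle of degree one. It has complex codimension $g$, and
the other strata have larger codimension. So its Thom class $\sigma$ generates
$H^{2g}_{SO(3)}(\LL,Y)$.

Let $x_j,y_j\in H^1_{SO(3)}(SO(3)^{2g};\FF_2)$ be the classes of the double covers $SU(2)\to SO(3)$
of the factors numbered $2j-1$ and $2j$. I claim that the image of $\sigma$ in
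$H^{2g}_{SO(3)}(\LL;\FF_2)$ is
$$\xi=\prod_{j=1}^g(w_2+x_j^2+x_jy_j+y_j^2).$$
The argument is in the spirit of Weitsman \cite{W}. Let $\ell_j,\ell'_j$ be the real line bundles of
the two covers. Taking imaginary parts of quaternions defines an equivariant bundle map
$\ell_j\oplus\ell'_j\to\mathfrak{su}(2)$. It is injective on the open set $O_j$ where
$[X_{2j-1},X_{2j}]\neq1$ in $SU(2)$. On $O_j$, the $j$-th factor of $\xi$ is the second
Stiefel--Whitney class of the quotient line bundle, so it vanishes. The $O_j$ cover $Y$, hence
$\xi|_Y=0$ and $\xi$ is a multiple of $\sigma$. At a point of $\LL$ fixed by $SO(2)$, the class $\xi$
restricts to $w_2^g\neq0$. This proves the claim.

\emph{Step 2: a relation.} Put $\sigma_i=\rho_i^*\sigma\in H^{2g}_H(\LL,Y)$. Since
$\rho_1^*w_2=\rho_2^*w_2$, the two induced double covers of $H$ are isomorphic, and so
$\rho_1^*\xi=\rho_2^*\xi$. The same holds for $\rho_3,\rho_4$. Thus there are $z,z'\in H^{2g}_H(\LL)$
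such that $\sigma_1-\sigma_2$ and $\sigma_3-\sigma_4$ map to $2z$ and $2z'$. The class
$$\epsilon=z'(\sigma_1-\sigma_2)-z(\sigma_3-\sigma_4)\in H^{4g}_H(\LL,Y)$$
maps to zero in $H^*_H(\LL)$. It is therefore the coboundary of a class in $H^{4g-1}_H(Y)$. If (T2)
held, $\epsilon$ would vanish mod $2$.

\emph{Step 3: $\epsilon$ is nonzero mod $2$.} Pull back by $\iota$, so that $H=H_3(2)$ and
$\sigma_4=\sigma_1$. Let $S$ be the stratum where the first two bundles are stable and the third lies
in the first unstable stratum. On the open union of $S$ and the semistable locus, the relative classes
$\sigma_1,\sigma_2$ vanish and $\sigma_3$ is the Thom class of $S$. It is thus enough to show that
$z|_S\neq0$ mod $2$.

Map the stack of pairs $(E_1,E_2)$ for $H_2^\sharp$ to that of triples by setting
$E_3=\det E_1\oplus\mathcal O$. Stable pairs go into $S$. If $z|_S$ vanished mod $2$, then on the
stack of pairs $z$ would be congruent to a combination of $\sigma_1$ and $\sigma_2$, because these span
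the relative cohomology in degree $2g$.

Test this on the following family over $J\times BS^1$, where $\ell$ is the universal line bundle on
$BS^1$ and $u=c_1(\ell)$:
$$E_1=\mathcal P\oplus\mathcal O,\qquad E_2=(\mathcal P\otimes\ell)\oplus\ell^{-1}.$$
Both bundles lie in the first unstable stratum. Its normal bundle pulls back to
$N=R^1q_*\mathcal P^{-1}$ and to $N\otimes\ell^{-2}$ respectively. So $\sigma_1=c_g(N)$ and
$\sigma_2=c_g(N\otimes\ell^{-2})$. The cohomology of $J\times BS^1$ is torsion free, hence
$$z\equiv u\,c_{g-1}(N),\qquad\sigma_1\equiv\sigma_2\equiv c_g(N)\pmod2.$$
By \eqref{grr}, $c_{g-1}(N)=\Theta^{g-1}/(g-1)!$, which is not divisible by $2$. So $z$ is not
congruent to a combination of $\sigma_1$ and $\sigma_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{three}]
Let $W_m$ and $W_m^\sharp$ be the Borel constructions of $Y$ for $H_m(3)$ and $H_m^\sharp$. The map
$W_m^\sharp\to W_m$ is a fibration with fibre $J\times BS^1$, corresponding to tensoring all the $E_i$
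by the same line bundle of degree zero.

\emph{Step 1: the kernel of $H^*(W_2)\to H^*(W_2^\sharp)$ is killed by $3^{g+1}$.} The unit sphere
bundle of $E_{1,x}$ over $W_2^\sharp$ is a fibration over $W_2$ with fibre $J\times\PP^2$. On the fibre,
$E_1$ is the tensor product of a fixed bundle, a Poincar\'e bundle and $\mathcal O(\pm1)$. By
\eqref{grr}, the class $c_g(-Rq_*E_1)\,c_2(E_{1,x})$ has fibre integral $3^g\cdot3$. The projection
formula gives the assertion.

\emph{Step 2: a torsion class on $W_2$.} Let $\MM\to J$ be the moduli space of stable bundles of rank
three and degree one, with its determinant map, and fix a universal bundle on $\Sigma\times\MM$. For the
enlargement $U(3)^2$ of $H_2^\sharp$, the Borel construction of $Y$ is
$\MM\times_J\MM\times(BS^1)^2$. Here $E_i$ is the $i$-th universal bundle twisted by a line bundle with
first Chern class $u_i$. By Proposition~\ref{good}, the ring $C=H^*(\MM\times_J\MM)$ is torsion free.

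Put $u=u_2-u_1$. The space $W_2^\sharp$ is the circle bundle over this Borel construction with Euler
class
$$c=c_1(E_{2,x})-c_1(E_{1,x})=3u+\alpha_2-\alpha_1,\qquad\alpha_i\in C^2.$$
So $H^*(W_2^\sharp)=C[u_1,u]/(c)$. Elements of positive degree in $C$ are nilpotent, hence $c$ is
invertible in $C[u^{\pm1}]\otimes\QQ$. Let $\nu$ be the least integer such that
\begin{equation}\label{nu}
3^\nu/c\in C[u^{\pm1}].
\end{equation}

The bundle $E_{1,x}^*\otimes E_{2,x}$ descends to $W_2$. Let $a\in H^*(W_2)$ be the $n$-th power of its
Euler class. In $C[u]$ that Euler class is $u^9$ plus a nilpotent element. So $a$ is a unit of
$C[u^{\pm1}]$, and $3^\nu a/c\in C[u]$ for $n$ large. Then $3^\nu a$ vanishes on $W_2^\sharp$. By Step 1,
$$3^ka=0\ \text{ on }W_2,\qquad k=\nu+g+1.$$
Write $a=\partial\phi$ with $\phi\in H^*(W_2;\ZZ/3^k)$. Comparing the Bockstein and Gysin sequences shows
that, on $W_2^\sharp$, the integral of $\phi$ along the circle is the reduction of $\pm f$, where
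$f=3^ka/c\in C[u]$.

Pull $\phi$ and $a$ back to $W_3$ using the pair $(E_1,E_2)$. Let $\phi'$ and $a'$ be their pull-backs using
$(E_1,E_3)$. Define
$$\mu=\partial(\phi\phi')\in H^*(W_3).$$

\emph{Step 3: a test family.} Fix a stable bundle $F$ of rank two with trivial determinant. For
$L\in J$, the space $\mathrm{Ext}^1(L,F)$ has dimension $2g$. Every nonsplit extension $E$ of $L$ by $F$ is
stable. Indeed, a proper subbundle of positive degree would have to map onto $L$ and meet $F$ in degree
zero, so it would split the extension. These extensions form a $\PP^{2g-1}$-bundle $\PP\to J$, with
hyperplane class $h$ and universal extension
$$0\lra F\otimes\mathcal O(1)\lra\mathcal E\lra\mathcal P\lra0.$$
Let $\NN=\MM\times_J\MM\times_J\PP\times(BS^1)^3$. Let $E_3$ be $\mathcal E$ twisted by a line bundle with
first Chern class $u_3$, and put $u'=u_3-u_1$. Then $H^*(\NN)$ is free over $C[u_1,u,u']$ with basis
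$1,h,\dots,h^{2g-1}$, and
$$c'=c_1(E_{3,x})-c_1(E_{1,x})=3u'+2h-\alpha_1.$$
Let $V'\to\NN$ and $V\to V'$ be the circle bundles with Euler classes $c'$ and $c$. Then
$H^*(V')=H^*(\NN)/(c')$, and $(E_1,E_2,E_3)$ defines maps $V\to W_3^\sharp\to W_3$.

Tautological classes have zero integral along $V\to V'$. To see this, let $\hat H\subset U(3)^3$ be defined by
$\det g_1=\det g_3$, and put $\LL^\sharp=\LL(H_3^\sharp,\zeta_0)$. The bundle $V\to V'$ is pulled back from the
circle bundle $\LL^\sharp_{H_3^\sharp}\to\LL^\sharp_{\hat H}$. The Euler class of the latter acts injectively by
Lemma~\ref{free}, so its Gysin map is zero.

\emph{Step 4: conclusion.} Suppose $s\mu$ is tautological, with $s$ an $A$-regular class. Lift the pull-back
of $s$ to $BH_3^\sharp$ to a class $\hat s\in H^*(BU(3)^3)$. The class $\phi'$ comes from $V'$. So the integral
of $s\mu$ along $V\to V'$ is $\pm\hat s\,\partial(f\phi')=\pm\hat sfa'$. By Step 3 it is zero, which means that
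$$\hat s\,a\,a'\,\frac{3^k}{cc'}\in H^*(\NN).$$

Let $R=H^*(\NN)[u^{-1},u'^{-1}]$. The classes $a$ and $a'$ are units of $R$. Modulo $3$ and nilpotents,
$\hat s$ is its restriction to the centre $U(1)^3$. This is a nonzero polynomial over $\FF_3$, because $s$ is
$A$-regular and a subgroup of $(\ZZ/3)^3\subset U(1)^3$ maps onto $A$. Each $R/3^j$ has a finite filtration with
quotients free over $\FF_3[u_1,u^{\pm1},u'^{\pm1}]$, so $\hat s$ acts injectively on it. Therefore
$3^k/(cc')\in R$. Now
$$\frac1{c'}=\sum_{j\geq0}\frac{(\alpha_1-2h)^j}{(3u')^{j+1}},$$
and the coefficient of $h^{2g-1}u'^{-2g}$ in this sum is $(-2)^{2g-1}/3^{2g}$. It follows that
$3^{k-2g}/c\in C[u^{\pm1}]$. By the minimality in \eqref{nu}, $k-2g\geq\nu$, that is, $g+1\geq2g$. This is false
for $g\geq2$.
\end{proof}

\end{document}
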